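# Sharp tail bounds for the hypergeometric distribution and for sampling without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a hypergeometric tail bound that holds for all parameter values and is strictly smaller than the main bound of Greene and Wellner. It also gives their Talagrand-type inequality with an absolute constant. We then prove explicit two-sided bounds whose relative error is uniformly small over the whole tail. The same argument proves Harremoës' intersection conjecture. Finally, we extend the first bound to all bounded populations and prove Serfling's inequality with the exact finite-population correction, answering his question of 1974.

## 1. Known and new results

Let $X$ be the number of marked items in a sample of size $n$, drawn without replacement from $N$ items of which $D$ are marked. Assume $1\le n,D\le N-1$, and put

$$m=N-n,\qquad h=\frac{nm}{N},\qquad \mu=\frac{nD}{N},\qquad \sigma^2=\frac{nmD(N-D)}{N^3},\qquad p_k=P(X=k).$$

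Then $EX=\mu$, $\operatorname{Var}X=\frac{N}{N-1}\sigma^2$, $\sigma^2\le h/4$ and $1/2\le h\le N/4$. The support of $X$ runs from $k_-=\max(0,n+D-N)$ to $k_+=\min(n,D)$.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $M(x)=\Phi(-x)/\varphi(x)$ for Mills' ratio.

### Previous results

**The Greene–Wellner bounds.** In terms of $t=\lambda\sqrt n$, Theorem 1 of [8] states that if $N>4$, $2\le n<D\le N/2$ and $0<t<n/2$, then $P(X-\mu\ge t)$ is at most

$$B_{GW}(t)=\frac1t\sqrt{\frac h{8\pi}}\sqrt{\frac{(n+2t)(m+2t)}{(n-2t)(m-2t)}}\exp\Big(-\frac{2t^2}{h}-\frac{t^4}{3n^3}-\frac{t^4}{3m^3}\Big).\tag{1}$$

Their Theorem 2(iii) gives, for $n<D$ and $t>0$,

$$P(X-\mu\ge t)\le\frac{K\sqrt n}{t}\exp\Big(-\frac{2t^2}h-\frac{t^4}{4n^3}-\frac{t^4}{3m^3}\Big),\tag{2}$$

where $K$ depends on the distances of $n/N$ and $D/N$ from $0$ and $1$. I know of no later improvement of (1) or (2).

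**Serfling's question.** Let $Z$ be the centred sum of a sample of size $n$, drawn without replacement from $N$ numbers in $[0,1]$. Serfling [13] proved $P(Z\ge t)\le e^{-2t^2/A}$ with $A=n(m+1)/N$. He asked whether one can take $A=nm/(N-1)$, and this question motivates [8].

Bardenet and Maillard [4] obtained $A=m(n+1)/N$. Greene [7] improved Serfling's bound in the hypergeometric case under restrictions on $n/N$ and $D/N$. The martingale method gives $A=r^2\sum_{j=r}^{N-1}j^{-2}$ with $r=\max(n,m)$. Lee and Kim [11] recently used this last value to sharpen an inequality of Barber [3], leaving the optimal constant open.

**Harremoës' conjecture.** Zubkov and Serov [14], building on Alfers and Dinges [1], bracketed the binomial distribution function using the signed root of the log-likelihood ratio. Harremoës [9] conjectured the hypergeometric analogue and checked it numerically, in particular for all $N\le200$.

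### New results

Define

$$\Lambda(t)=\frac{2t(t-1)}{h}+\frac{t^2(t-1)^2}{3h^3},\qquad B(t)=\frac1t\sqrt{\frac{h}{8\pi}}\;e^{-\Lambda(t)}.$$

**Theorem 1.** *For all $N,n,D$ and all real $t>0$,*

$$P(X-\mu\ge t)\le B(t).\tag{3}$$

*Moreover:*

*(a) For $0<t<\min(n,m)/2$, and so on the whole range of (1),*
$$B(t)<B_{GW}(t)\exp\Big(-\frac{t^2(t-1)^2}{nmh}\Big).$$

*(b) For all $t>0$,*
$$P(X-\mu\ge t)\le \frac{3\sqrt h}{t}\exp\Big(-\frac{2t^2}h-\frac{t^4}{3h^3}\Big).$$
*In particular, (2) holds for all parameters with $K=3$.*

*(c) Let $n=D=N/2$, with $N\to\infty$ through multiples of $4$. If $t$ is an integer with $t/N^{1/2}\to\infty$ and $t/N^{5/6}\to0$, then the ratio of the two sides of (3) tends to $1$.*

For real $y\in[k_-,k_+]$, consider the $2\times2$ table with cells

$$a=y,\qquad b=n-y,\qquad c=D-y,\qquad d=N-n-D+y.$$

Let $\mu_1,\dots,\mu_4$ be the values of $a,b,c,d$ at $y=\mu$. With $0\log0=0$, put

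$$G(y)=\operatorname{sgn}(y-\mu)\sqrt{2\Big(a\log\frac a{\mu_1}+b\log\frac b{\mu_2}+c\log\frac c{\mu_3}+d\log\frac d{\mu_4}\Big)}.$$

**Theorem 2.** *Let $k\in[k_-,k_+]$ be an integer, and evaluate $a,b,c,d,G$ at $k$. Put $q=G/(k-\mu)$, with $q=1/\sigma$ if $k=\mu$.*

*(a) Harremoës' conjecture holds:*
$$P(X<k)<\Phi(G)<P(X\le k).$$

*(b) We have $L_k\le P(X\ge k)\le U_k$, where*
$$L_k=p_k\,\frac{ad\,q\,M(G)}{N+1},\qquad U_k=p_k\Big(1+\frac{bc\,q\,M(G)}{N+1}\Big).$$

*(c) If $k\ge\mu$, then $U_k-L_k\le P(X\ge k)/\sigma$. If $k>\mu$, then $U_k\le B(k-\mu)$.*

Thus both bounds have relative error at most $1/\sigma$, from the mean to the end of the support. For illustration, take $(N,n,D,k)=(20,8,10,7)$. The tail probability is about $0.00988$, while $U_k\approx0.00994$, $B\approx0.0107$ and $B_{GW}\approx0.0147$.

**Theorem 3.** *Let $Z$ be the centred sum of a sample of size $n$, drawn without replacement from any $N$ numbers in $[0,1]$. For all real $s$ and all $t>0$:*

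*(a)*
$$Ee^{sZ}\le\exp\Big(\frac{nm\,s^2}{8(N-1)}\Big),\qquad P(Z\ge t)\le\exp\Big(-\frac{2(N-1)t^2}{nm}\Big);$$

*(b)*
$$P(Z\ge t)\le\sqrt{6\pi}\,B(t).$$

Part (a) answers Serfling's question affirmatively; other bounded ranges follow by rescaling. For even $N$ the constant in the moment generating function bound is optimal, since $D=N/2$ gives variance $nm/(4(N-1))$. The constant $\sqrt{6\pi}$ in (b) is not claimed to be optimal.

## 2. Preliminaries

The table satisfies $ad-bc=N(y-\mu)$. On $(k_-,k_+)$ define

$$\theta(y)=\log\frac{ad}{bc},\qquad S(y)=\theta'(y)=\frac1a+\frac1b+\frac1c+\frac1d.$$

The function $\theta$ is an increasing bijection onto $\mathbb R$, and

$$\theta(\mu)=0,\qquad \mu_1\mu_4=\mu_2\mu_3=N\sigma^2,\qquad S(\mu)=\sigma^{-2},\qquad \tfrac12G(y)^2=\int_\mu^y\theta .\tag{4}$$

At $y=\mu+t$ we have $a/n-c/m=t/h$. In particular, $X-\mu\le h$.

Next, $1/(u(1-u))\ge4+16(u-\frac12)^2$ on $(0,1)$. The integral of $(u-\frac12)^2$ over an interval of length $\delta$ is at least $\delta^3/12$. Hence, for $0\le t<k_+-\mu$,

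$$\theta(\mu+t)=\int_{c/m}^{a/n}\frac{du}{u(1-u)}\ \ge\ \frac{4t}h+\frac{4t^3}{3h^3}=\Lambda(t+1)-\Lambda(t).\tag{5}$$

For $k$ in the support, put $w_k=p_k\,a(k)d(k)/N$. Put $w_k=0$ otherwise. Since

$$p_k=\frac{n!\,m!\,D!\,(N-D)!}{N!\,a!\,b!\,c!\,d!},$$

we have $w_{k+1}=p_k\,b(k)c(k)/N$. Therefore

$$w_k-w_{k+1}=(k-\mu)p_k,\qquad w_k=E\big[(X-\mu)\mathbf 1_{X\ge k}\big],\tag{6}$$

and

$$w_{k+1}=w_ke^{-\theta(k)}\qquad(k_-<k<k_+).\tag{7}$$

Identity (6) is a classical summation of de Moivre type; see [6]. It gives $P(X\ge k)\le w_k/(k-\mu)$ for $k>\mu$, which is Lemma 7 of [8].

Finally, **$\Lambda$ is convex and $B$ is decreasing**. Indeed, since $h\ge1/2$,

$$\Lambda'(t)=\frac{4t-2}{h}\Big(1+\frac{t(t-1)}{3h^2}\Big),\qquad \Lambda''(t)\ge\frac4h-\frac1{3h^3}>0.$$

The factor in parentheses is positive, and is at most $1$ on $[0,1]$. So $\Lambda'(t)\ge0$ for $t\ge1/2$, while $-t\Lambda'(t)\le4t(1-2t)\le1/2$ for $0<t<1/2$. In both cases $(\log B)'=-1/t-\Lambda'<0$.

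## 3. Proof of Theorem 1

By (5) and (7), it is enough to control $w_k$ at the first integer $k\ge\mu$.

**Lemma 4.** *Let $k_0=\lceil\mu\rceil$ and $\tau=k_0-\mu$. Then $w_{k_0}\le\sqrt{h/(8\pi)}\,e^{-\Lambda(\tau)}$.*

*Proof.* Put $\nu=\tau(1-\tau)\le1/4$. We will show that

$$w_{k_0}\le\sqrt{\frac h{8\pi}}\exp\Big(\frac{4\nu}{2h+\nu}\Big).\tag{8}$$

This suffices, because $2h+\nu\le6h^2$ gives

$$\frac{4\nu}{2h+\nu}=\frac{2\nu}h\Big(1-\frac{\nu}{2h+\nu}\Big)\le\frac{2\nu}h\Big(1-\frac\nu{6h^2}\Big)=-\Lambda(\tau).$$

Evaluate the table at $k_0$. Since $k_0>k_-$, we have $a,d\ge1$. The positive integers

$$(j_1,j_2,j_3,j_4)=(a,\ b+1,\ c+1,\ d)$$

are therefore at most $n$, $N-D$, $D$ and $m$, respectively. The differences $\tau_i=j_i-\mu_i$ equal $\tau,\ 1-\tau,\ 1-\tau,\ \tau$. Since $\mu_1\mu_4=\mu_2\mu_3$,

$$\prod_i\mu_i^{j_i-1/2}=\prod_i\mu_i^{\mu_i}=\frac{n^nm^mD^D(N-D)^{N-D}}{N^N}.$$

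Write $j!=\sqrt{2\pi}\,j^{j+1/2}e^{-j+\eta_j}$. Robbins' bounds $\frac1{12j+1}<\eta_j<\frac1{12j}$ [12] show that $\eta_j$ is positive and decreasing. Substitution gives

$$w_{k_0}=\frac{n!\,m!\,D!\,(N-D)!}{N\cdot N!\,\prod_i(j_i-1)!}=\frac{\sigma\,e^{\Delta}}{\sqrt{2\pi}}\prod_i\Big(\frac{\mu_i}{j_i}\Big)^{j_i-1/2}e^{\tau_i},$$

where $\Delta=\eta_n+\eta_{N-D}+\eta_D+\eta_m-\eta_N-\sum_i\eta_{j_i}<0$.

The inequality $\log(j_i/\mu_i)\ge2\tau_i/(2\mu_i+\tau_i)$, together with $\tau_i\ge\nu$, gives

$$\tau_i-\Big(j_i-\frac12\Big)\log\frac{j_i}{\mu_i}\le\frac{\nu}{2\mu_i+\tau_i}\le\frac\nu{2\mu_i+\nu}.$$

Apply Jensen's inequality to the concave function $x\mapsto\nu x/(2+\nu x)$ at the four points $1/\mu_i$, whose sum is $\sigma^{-2}$. We obtain

$$w_{k_0}\le\frac{\psi(\sigma^2)}{\sqrt{2\pi}},\qquad\text{where }\ \psi(s)=\sqrt s\,\exp\Big(\frac{4\nu}{8s+\nu}\Big).$$

So (8) holds whenever $\psi(\sigma^2)\le\psi(h/4)$.

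The derivative $\psi'(s)$ has the sign of $64s^2-48s\nu+\nu^2$, so $\psi$ is nondecreasing for $s\ge3\nu/4$. Also,

$$\operatorname{Var}X-\nu=E(X-k_0)(X-k_0+1)\ge0.$$

For $N\ge4$ it follows that $3\nu/4\le\sigma^2\le h/4$, which proves (8).

For $N=2$ we have $\sigma^2=h/4$. For $N=3$ the variable $X$ takes two values, $h=2/3$, and $w_{k_0}=\nu=2/9<e^{4/7}/\sqrt{12\pi}$. Thus (8) holds in these cases too. ∎

**Proof of (3).** By (5) and (7), $w_ke^{\Lambda(k-\mu)}$ is nonincreasing for $k\ge k_0$. Lemma 4 and (6) therefore give

$$P(X\ge k)\le\frac{w_k}{k-\mu}\le B(k-\mu)\qquad\text{for all integers }k>\mu.\tag{9}$$

For real $t>0$, take $k=\lceil\mu+t\rceil$ and use that $B$ is decreasing.

**Proof of (a).** Let $\gamma=n^{-3}+m^{-3}$. Since $1/h=1/n+1/m$, we have $h^{-3}=\gamma+3/(nmh)$. Using $\operatorname{artanh}x\ge x+x^3/3$,

$$\begin{aligned}\log\frac{B_{GW}(t)}{B(t)}&=\operatorname{artanh}\frac{2t}n+\operatorname{artanh}\frac{2t}m-\frac{2t}h-\frac{\gamma t^4}3+\frac{t^2(t-1)^2}{3h^3}\\&\ge\frac\gamma3\,(6t^3+t^2)+\frac{t^2(t-1)^2}{nmh}.\end{aligned}$$

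**Proof of (b).** The probability vanishes for $t>h$. For $t\le h$,

$$\Lambda(t)-\frac{2t^2}h-\frac{t^4}{3h^3}\ge-\frac{2t}h-\frac{2t^3}{3h^3}\ge-\frac83.$$

The claim follows from (3), since $e^{8/3}/\sqrt{8\pi}<3$.

**Proof of (c).** This part uses Theorem 2(b), which is proved independently below.

Here $\mu=h=N/4$, and Stirling's formula gives $w_\mu\sim\sqrt{h/(8\pi)}$. For $0\le j\le t$,

$$\theta(\mu+j)=4\operatorname{artanh}(j/h)=\Lambda(j+1)-\Lambda(j)+O(j^5/h^5).$$

By (7), $w_{\mu+t}=w_\mu\exp(-\Lambda(t)+O(t^6/h^5))\sim tB(t)$. By (4) and (5), $G=G(\mu+t)\ge2t/\sqrt h\to\infty$, so $GM(G)\to1$. Consequently

$$P(X-\mu\ge t)\ge L_{\mu+t}=\frac N{N+1}\,GM(G)\,\frac{w_{\mu+t}}t\sim B(t).\qquad∎$$

## 4. Proof of Theorem 2

We write the tail as the integral of a continuous density, and compare that density with a transformed normal density. This follows the pattern of the binomial proofs in [1, 14]. Here the density is not elementary, and we control it through a Riccati equation.

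### 4.1. A continuous representation

Fix an integer $k$ with $k_-<k\le k_+$, and evaluate the table at $k$. The following representation goes back to Altham [2].

Take $N$ independent uniform variables on $(0,1)$, split into groups of sizes $n$ and $m$. The number of first-group variables among the $D$ smallest has the law of $X$. This number is at least $k$ exactly when the $a$-th smallest variable of the first group precedes the $(c+1)$-th smallest of the second.

These two order statistics are independent, with laws $\mathrm{Beta}(a,b+1)$ and $\mathrm{Beta}(c+1,d)$. Let $f$ be the density of the logit of the first minus the logit of the second. Then

$$P(X\ge k)=\int_{-\infty}^0f(v)\,dv,\qquad f(v)=\frac{n!\,m!}{(a-1)!\,b!\,c!\,(d-1)!}\;e^{kv}F(v),\tag{10}$$

where

$$F(v)=\int_{\mathbb R}\frac{e^{(D+1)x}\,dx}{(1+e^{x+v})^{n+1}(1+e^x)^{m+1}}=\int_0^1\frac{u^D(1-u)^{N-D}}{(1-u+ue^v)^{n+1}}\,du.$$

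In particular, $F(0)=D!\,(N-D)!/(N+1)!$, so

$$f(0)=\frac{p_k\,ad}{N+1}.\tag{11}$$

By Euler's integral, $F(v)$ is a constant multiple of ${}_2F_1(n+1,D+1;N+2;z)$ at $z=1-e^v$. Gauss's differential equation

$$z(1-z)F_{zz}+\big(N+2-(n+D+3)z\big)F_z-(n+1)(D+1)F=0$$

becomes, in the variable $v$,

$$(1-e^v)F''-\big(N-n-D+(n+D+2)e^v\big)F'-(n+1)(D+1)e^vF=0.$$

Thus the smooth function $Y=-F'/F$ satisfies $\mathcal R[Y]=0$ on $\mathbb R$, where

$$\mathcal R[\ell]=(e^v-1)\ell'+\ell\,(\ell+N-n-D)-e^v(n+1-\ell)(D+1-\ell).$$

### 4.2. A lower bound for $Y$

In this subsection, evaluate the table at $y=y(v)=\theta^{-1}(v)$. Put

$$S_+=\frac1a+\frac1d,\qquad S_-=\frac1b+\frac1c,\qquad\varepsilon=\frac{S_-}{2S}.$$

A dot denotes differentiation in $y$. Note that $S=S_++S_-$ and $dy/dv=1/S$.

**Lemma 5.** *For every real $v$, we have $Y(v)>y+\varepsilon$.*

*Proof.* Put $H=S_+S_-/S$. Since $\min(a,d)=y-k_-$ and $\min(b,c)=k_+-y$,

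$$\frac1H=\frac1{S_+}+\frac1{S_-}\ge\frac{k_+-k_-}2\ge\frac12.$$

So $0<H\le2$. From $0\le\dot S_-\le S_-^2$ and $0\le-\dot S_+\le S_+^2$, we get

$$0\le\dot\varepsilon=\frac{\dot S_-S_+-S_-\dot S_+}{2S^2}\le\frac H2\le1.$$

Let $\ell=y+\varepsilon$. Using $e^v=ad/(bc)$ and $\varepsilon S_+-(1-\varepsilon)S_-=-S_-/2$, we compute

$$\frac{\mathcal R[\ell]}{ad}=\Big(\frac1{bc}-\frac1{ad}\Big)\frac{1+\dot\varepsilon}{S}-\frac{S_-}2+\frac{\varepsilon^2}{ad}-\frac{(1-\varepsilon)^2}{bc}.$$

Since $1/(bc)\le S_-^2/4$ and $1/(ad)\le S_+^2/4$,

$$\frac{\mathcal R[\ell]}{ad}\le\frac{S_-^2}{2S}-\frac{S_-}2+\frac{\varepsilon^2S_+^2}{4}=-\frac H2+\frac{H^2}{16}<0.$$

Hence $\mathcal R[Y]-\mathcal R[\ell]>0$ everywhere.

At $v=0$ this difference equals $(N+2)(Y-\ell)$, so $Y(0)>\ell(0)$. At any zero of $Y-\ell$, the difference equals $(e^v-1)(Y-\ell)'$, which must therefore be positive. But at a smallest positive zero we would have $(Y-\ell)'\le0$, and at a largest negative zero we would have $(Y-\ell)'\ge0$. Both are impossible, so $Y>\ell$ on $\mathbb R$. ∎

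### 4.3. Comparison with the normal law

Keep $k$ as in §4.1. For $y\in(k_-,k_+)$ define

$$Q(y)=2\int_0^1u\,S\big(k+u(y-k)\big)\,du,\qquad r(y)=(y-k)\sqrt{Q(y)}.$$

The contribution of the cell $b$ to the integrand is

$$\frac{u}{(1-u)\,b(k)+u\,b(y)}.$$

This expression is at most $1/b(y)$, and it equals its own logarithmic derivative in $y$. The same holds for $c$. The contributions of $a$ and $d$ are bounded in the same way and decrease in $y$. Hence $Q$ is positive and continuously differentiable, even when $k=k_+$, and

$$\dot Q\le S_-\,Q.\tag{12}$$

A change of variable gives

$$\tfrac12r(y)^2=\int_k^y(z-k)S(z)\,dz.\tag{13}$$

Integration by parts and (4) show that $r(\mu)=-G$ and $Q(\mu)=q^2$, where $G=G(k)$. Also $r(y)\to-\infty$ as $y\downarrow k_-$, because $k>k_-$ and $S$ is not integrable at $k_-$.

Now regard $r$ as a function of $v=\theta(y)$. Differentiating (13) gives $dr/dv=Q^{-1/2}$; at $y=k$ this holds by continuity. Put

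$$g(v)=\frac{d}{dv}\Phi(r)=\frac{\varphi(r)}{\sqrt Q}.$$

Then

$$\int_{-\infty}^0g=\Phi(-G),\qquad\int_0^\infty g\le\Phi(G),\qquad g(0)=\frac{\varphi(G)}q.$$

By (10), (12) and Lemma 5,

$$\Big(\log\frac fg\Big)'=(k-Y)+(y-k)+\frac{\dot Q}{2QS}\le y+\varepsilon-Y<0.$$

So $f/g$ is strictly decreasing. By (11), its value at $0$ is

$$\rho=\frac{p_k\,a(k)\,d(k)\,q}{(N+1)\,\varphi(G)}.$$

Integrating over the two half-lines gives

$$P(X\ge k)>\rho\,\Phi(-G),\qquad P(X<k)<\rho\,\Phi(G).\tag{14}$$

### 4.4. Conclusion

From now on the table is again evaluated at $k$.

**Parts (a) and (b).** If $\rho\ge1$, the first inequality in (14) gives $P(X<k)<\Phi(G)$. If $\rho\le1$, the second gives the same conclusion. The inequalities (14) also give

$$P(X\ge k)\ge L_k,\qquad P(X<k)\le p_k\,\frac{ad\,q\,M(-G)}{N+1}.$$

All three conclusions hold trivially for $k=k_-$, where $ad=0$ and $P(X<k)=0$.

Apply the first and third conclusions to $n-X$ at the point $n-k$. This replaces $D$ by $N-D$, interchanges $ad$ and $bc$, changes the sign of $G$, and preserves $q$. We obtain

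$$P(X>k)<\Phi(-G),\qquad P(X>k)\le p_k\,\frac{bc\,q\,M(G)}{N+1}.$$

This proves (a) and (b).

**Part (c).** Let $k\ge\mu$. Since $(ad-bc)q=NG$,

$$U_k-L_k=\frac{p_k}{N+1}+\frac{Np_k}{N+1}\big(1-GM(G)\big)=\frac{p_k}{N+1}+L_k\,\frac{N}{ad\,q}\Big(\frac1{M(G)}-G\Big).$$

The function $1/M(x)-x$ is the mean excess over $x$ of a standard normal variable. It is positive, and nonincreasing by log-concavity. For $x\ge0$ it is therefore at most $\sqrt{2/\pi}$.

For $\mu\le z\le k$ with $z<k_+$, we have $b(z)c(z)\le a(z)d(z)\le a(k)d(k)$. Hence

$$S(z)=\frac{a(z)+d(z)}{a(z)d(z)}+\frac{b(z)+c(z)}{b(z)c(z)}\ge\frac N{a(k)d(k)}.$$

It follows that $q^2=Q(\mu)\ge N/(ad)$. Since $ad\ge\mu_1\mu_4=N\sigma^2$, we get $N/(ad\,q)\le\sqrt{N/(ad)}\le1/\sigma$.

Also $\sigma\le\sqrt N/4$ gives $1/(N+1)\le1/(8\sigma)$. Both $p_k$ and $L_k$ are at most $P(X\ge k)$, so

$$U_k-L_k\le\Big(\frac18+\sqrt{\frac2\pi}\Big)\frac{P(X\ge k)}{\sigma}\le\frac{P(X\ge k)}\sigma.$$

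Finally, let $k>\mu$. Then $GM(G)<1$ and (9) give

$$U_k\le p_k\Big(1+\frac{bc}{N(k-\mu)}\Big)=\frac{w_k}{k-\mu}\le B(k-\mu).\qquad∎$$

## 5. Proof of Theorem 3

We use a standard reduction; compare [8, 10, 11]. For each fixed set of sampled indices, $Z$ is linear in the population vector $(x_1,\dots,x_N)\in[0,1]^N$. The expectation of a convex function of $Z$ is therefore maximised at a vertex of the cube. At a vertex, either $Z=0$ or $Z$ has the law of $X-\mu$ for some $D$.

### Part (a)

Put $V=nm/(4(N-1))$ and $\Psi(s)=Ee^{s(X-\mu)}$. By the reduction, it suffices to prove

$$\Psi(s)\le e^{Vs^2/2}.\tag{15}$$

The tail bound then follows from Markov's inequality with $s=t/V$.

We use induction on $N$, allowing the trivial cases $D\in\{0,N\}$. Replacing $D$ by $N-D$ changes the sign of $X-\mu$ in law, so we may assume $s>0$.

If $\min(n,m)=1$, then $V=1/4$ and $X$ lies in an interval of length $1$. In this case (15) is Hoeffding's lemma.

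Now let $n,m\ge2$ and $1\le D\le N-1$. Let $X_1$ be hypergeometric with parameters $(N-2,n-1,D-1)$ in place of $(N,n,D)$. Define $V_1$ and $\Psi_1$ accordingly, and put

$$\xi=1-\frac{2D}N,\qquad\zeta=\frac{m-n}{N-2}.$$

Direct computation gives

$$w_k=V(1-\xi^2)\,P(X_1=k-1),\qquad EX_1+\frac12-\mu=\frac{\xi\zeta}2.$$

Summation by parts in (6) now yields

$$\Psi'(s)=e^{-s\mu}\sum_kw_k\big(e^{sk}-e^{s(k-1)}\big)=Vs\,(1-\xi^2)\,\frac{\sinh(s/2)}{s/2}\,e^{s\xi\zeta/2}\,\Psi_1(s).$$

We bound the factors using

$$(1-\xi^2)e^{s\xi\zeta/2}\le e^{-\xi^2+s\xi\zeta/2}\le e^{s^2\zeta^2/16},\qquad\frac{\sinh(s/2)}{s/2}\le e^{s^2/24}.$$

With the induction hypothesis, this gives

$$\Psi'(s)\le Vs\,\exp\Big(s^2\Big(\frac{V_1}2+\frac1{24}+\frac{\zeta^2}{16}\Big)\Big).$$

Since $N\ge4$,

$$\frac{V-V_1}2=\frac{(N-2)^2-2+(m-n)^2}{16\,\big((N-2)^2-1\big)}\ge\frac1{24}+\frac{\zeta^2}{16}.$$

Thus $\Psi'(s)\le Vs\,e^{Vs^2/2}$ for all $s>0$. Integrating from $0$ proves (15).

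### Part (b)

The variable $Z$ equals $h$ times the difference between the sampled and unsampled means, so $Z\le h$. We may therefore assume $t\le h$. Put $\delta=t/h\le1$ and $x=2t/\sqrt h$, so that $x^2=4t\delta$.

*Case 1: $x^2\ge3+2\delta$.* We use the usual passage from convex domination to tail bounds, as in [5].

Here $4t\delta\ge5\delta$, so $t>1$. Hence $\kappa=\Lambda'(t)$ satisfies $t\kappa\ge x^2-2\delta\ge3$. Put $u=t-1/\kappa\ge2t/3$. The reduction, (3) and the convexity of $\Lambda$ give

$$E(Z-u)_+\le\int_u^\infty B(z)\,dz\le\frac tu\,B(t)\int_u^\infty e^{-\kappa(z-t)}\,dz=\frac{e\,t}{u\kappa}\,B(t).$$

By Markov's inequality,

$$P(Z\ge t)\le\kappa\,E(Z-u)_+\le\frac{3e}2\,B(t)<\sqrt{6\pi}\,B(t).$$

*Case 2: $x^2<3+2\delta$.* Put $\beta=t^2(t-1)^2/(3h^3)$. Then

$$\sqrt{6\pi}\,B(t)=\frac{\sqrt3}x\exp\Big(-\frac{x^2}2+2\delta-\beta\Big),$$

while part (a) gives $P(Z\ge t)\le\exp(-x^2/2+x^2/(2N))$. It suffices to show that

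$$\log\frac x{\sqrt3}+\frac{x^2}{2N}+\beta\le2\delta.$$

Using $1/2\le h\le N/4$ and $x^2<5$, the three terms satisfy

$$\log\frac x{\sqrt3}\le\frac12\log\Big(1+\frac{2\delta}3\Big)\le\frac\delta3,\qquad\frac{x^2}{2N}=\frac{2h\delta^2}N\le\frac\delta2,\qquad\beta\le\delta^2\max\Big(\frac1{3h},\frac{x^2}{12}\Big)\le\frac{2\delta}3.$$

Their sum is at most $3\delta/2$. ∎

## 6. A consequence for exchangeable weighted sums

Let $C_N^\star$ be the least constant $C$ such that

$$E\exp\Big(\sum_i\alpha_iW_i\Big)\le\exp\Big(\frac C2\sum_i\alpha_i^2\Big)$$

for all exchangeable $W_1,\dots,W_N\in[-1,1]$ and all real weights with $\sum_i\alpha_i=0$.

Lee and Kim [11, Theorem 1 and Proposition 1] proved $C_N^\star\le1+\frac3{2N}+O(N^{-2})$. They also proved the lower bounds $N/(N-1)$ for even $N$ and $(N+1)/N$ for odd $N$, and asked for the true coefficient of $1/N$. Their Remark 1 establishes that, in our notation,

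$$C_N^\star=\max_{1\le n,D\le N-1}\ \sup_{s\ne0}\ \frac{8\log\Psi(s)}{h\,s^2}.$$

Combining these results with (15) answers their question.

**Corollary 6.** *For even $N$, $C_N^\star=N/(N-1)$. For odd $N$, $(N+1)/N\le C_N^\star\le N/(N-1)$. In particular, $C_N^\star=1+1/N+O(N^{-2})$.*

The exact value for odd $N$ is not determined here.
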